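\documentclass[11pt,reqno]{amsart}
\usepackage{geometry,amssymb,enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\cont}{cont}

\title{Sharper bounds for the asymmetric additive energy of polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f\in\Z[x]$ have degree $d$ and let $k\neq0$. We show that
$f(x_1)+f(x_2)=f(x_3)+f(x_4)+k$ has $O_{d,\epsilon}(B^{1+\epsilon})$ solutions in
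positive integers up to $B$ when $d\geq27$. The exponent $1$ is best possible.
We also improve McGrath's exponent for every $3\leq d\leq26$, and we sharpen his
theorem on a wider family of hypersurfaces while weakening its hypotheses.
\end{abstract}

\maketitle

\section{Introduction}

Let $f\in\Z[x]$ have degree $d\geq3$, let $k\in\Z$, and put
$S(B)=([1,B]\cap\Z)^4$. We study the number $E_f(B;k)$ of points of $S(B)$
satisfying
\begin{equation}\label{eq:energy}
f(x_1)+f(x_2)=f(x_3)+f(x_4)+k.
\end{equation}
For $k\neq0$ this is the \emph{asymmetric additive energy} of $f$. The divisor
bound gives $E_f(B;k)\ll_{f,\epsilon}B^{2+\epsilon}$. On the other hand, if
$k=f(u)-f(v)$ with $u,v\in[1,B]\cap\Z$, then there are $\gg B$ solutions
$(u,x,v,x)$. So no estimate valid for all $k\neq0$ can have an exponent below $1$.

The first power savings concerned monomials. Hooley's sieve~\cite{Hooley} gives
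the exponent $11/6$ for cubes, and Wisdom~\cite{Wisdom} extended it to fifth
powers. Marmon~\cite{Marmon} obtained $1+2/\sqrt d$ for $d$th powers, as well as
stronger estimates for large $d$ whose constants depend on $k$.
McGrath~\cite{McGrath} treated every $f$, proving that
$E_f(B;k)\ll_f B^{2-1/(50d)}$ uniformly in $k\neq0$. Up to $\epsilon$, his proof
gives the exponent $2-1/(3d)$ for $d\in\{3,4\}$, and
\[
1+\max\Big\{\frac12,\ \frac2{\sqrt d}+\frac1{d-1}-\frac1{(d-2)\sqrt d}\Big\}
\qquad\text{for }d\geq5.
\]
More recently, Verzobio~\cite[Lemma 2.7 and Proposition 3.4]{Verzobio} counted
integer points on affine threefolds of degree $d\geq6$ with smooth projective
closure. This applies to~\eqref{eq:energy} for all but finitely many $k$. His
exponent is $1/4+11/(4d^{1/3})$ at $d=27$. For $d\geq50$ it is $1+1/d$, the term
$1/d$ coming from cylinders. He also reports an unpublished bound of Salberger
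for smooth projective threefolds.

To state our results, put
\[
\theta_d=\begin{cases}
11/6&\text{if $d\in\{3,4\}$,}\\
9/(2+\sqrt{2d})&\text{if $5\leq d\leq7$,}\\
3/d^{1/3}&\text{if $8\leq d\leq26$,}\\
1&\text{if $d\geq27$.}
\end{cases}
\]

\begin{theorem}\label{theo:main}
Let $f\in\Z[x]$ have degree $d\geq3$ and let $k$ be a non-zero integer. Then
\[
E_f(B;k)\ll_{d,\epsilon}B^{\theta_d+\epsilon}.
\]
\end{theorem}

The exponent is optimal for $d\geq27$, and the implied constant depends neither
on $k$ nor on the coefficients of $f$. Here are some rounded values for
comparison.
\begin{center}\smallskip
\begin{tabular}{l|cccccc}
$d$&3&4&5&8&16&27\\\hline
all $f$ and $k\neq0$ \cite{McGrath}&1.889&1.917&1.995&1.791&1.549&1.5\\
special cases \cite{Hooley,Wisdom,Marmon,Verzobio}&1.833&--&1.833&1.707&1.357&1.167\\
$\theta_d$&1.833&1.833&1.743&1.5&1.191&1
\end{tabular}\smallskip
\end{center}
We expect the exponent $1$ for all $d\geq3$, but we have not proved this for any
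$d\leq26$. For $f(x)=x^3$ we only recover Hooley's exponent. In that case the
exponent $1$ would imply the conjectured bound $O(B^{3+\epsilon})$ for the sixth
moment of the cubic Weyl sum.

McGrath derived his estimate from a theorem on a larger family of equations, and
we improve that theorem too. Below, $f_d$ and $g_{d-1}$ are the leading forms of
$f$ and $g$.

\begin{theorem}\label{theo:general}
Let $f,g\in\Z[x,y]$ have degrees $d\geq3$ and $d-1$, let $a,b,k\in\Z$ with
$ab\neq0$, and let $M_{f,g}(B;k)$ be the number of points of $S(B)$ satisfying
\begin{equation}\label{eq:general}
f(x_1,x_2)=(ax_3-bx_4)g(x_3,x_4)+k.
\end{equation}
\begin{enumerate}[label=\textup{(\alph*)}]
\item Suppose that $g_{d-1}(b,a)\neq0$, and that the curve $f=k$ contains no
line over $\overline\Q$ with rational direction. Then
\[
M_{f,g}(B;k)\ll_{f,g,a,b,\epsilon}B^{11/6+\epsilon}.
\]
\item Suppose that $d\geq5$ and that
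\begin{enumerate}[label=\textup{(\arabic*)}]
\item the curve $f=k$ contains no line defined over $\Q$;
\item $f_d$ is square-free;
\item $(ax-by)g_{d-1}(x,y)$ is square-free.
\end{enumerate}
Then
\[
M_{f,g}(B;k)\ll_{f,g,a,b,\epsilon}B^{\theta_d+\epsilon}+B^{2/\sqrt3+\epsilon}.
\]
\end{enumerate}
\end{theorem}

In \cite[Theorem 1.2]{McGrath}, conditions (1)--(3) are assumed in every degree,
together with a fourth condition when $d=4$. They imply the hypotheses of
part~(a): condition (3) gives $g_{d-1}(b,a)\neq0$, and under (2) any line in $f=k$
with rational direction is defined over $\Q$, by \cite[Lemma 4.3]{McGrath}. Thus
the fourth condition is unnecessary, as McGrath anticipated, and a power saving
needs only this one consequence of (2). Neither hypothesis of (a) can be
dropped, since
\[
x_1^4-x_2^4=(x_3-x_4)^4-1\qquad\text{and}\qquad x_1^4-x_2^4=x_3^4-x_4^4
\]
both have $\gg B^2$ solutions.

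\subsection{Applications}
The maximum of $E_f(B;k)$ over $k\neq0$ is an input to the large sieve
inequality of Baker, Munsch and Shparlinski~\cite{BMS}, and
Theorem~\ref{theo:main} may be used there in place of McGrath's bound. The work
of Chen, Kerr, Maynard and Shparlinski~\cite{CKMS} on Weyl sums uses a weighted
sum over $k$. Since $E_f(B;k)\neq0$ for at most $B^4$ values of $k$, we obtain
the following estimate for it.

\begin{corollary}
If $f\in\Z[x]$ has degree $d\geq3$, then
$\sum_{k\neq0}E_f(B;k)/|k|\ll_{d,\epsilon}B^{\theta_d+\epsilon}$.
\end{corollary}

\subsection{Relating Theorem~\ref{theo:main} to Theorem~\ref{theo:general}}
\label{sec:deduce}
After permuting the variables, \eqref{eq:energy} is the case $a=b=1$
of~\eqref{eq:general} for the pair
\[
f(x)-f(y),\qquad \frac{f(x)-f(y)}{x-y}.
\]
The form $x^d-y^d$ is square-free. For $k\neq0$ the curve $f(x)-f(y)=k$ contains
no line over $\overline\Q$, by \cite[Lemma 1.5]{McGrath}. So this pair satisfies
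(1)--(3) and the hypotheses of (a). Uniformity in $f$ will come from the next
lemma, a variant of \cite[Theorem 4]{HB}.

\begin{lemma}\label{lem:height}
In proving Theorem~\ref{theo:main}, we may assume that $k$ and the coefficients
of $f$ have absolute value at most $B^{O_d(1)}$.
\end{lemma}

\begin{proof}
Write $f=\sum a_ix^i$. We may take $a_0=0$ and $B\geq2$. Each solution
of~\eqref{eq:energy} in $S(B)$ is a linear condition on $(a_1,\dots,a_d,k)$ with
integer coefficients of size $O(B^d)$. By Cramer's rule, the space cut out by
all these conditions has a basis of integer vectors of size $B^{O_d(1)}$. The
space contains a vector with $a_dk\neq0$. Hence some basis vector, or some sum of
two basis vectors, also has $a_dk\neq0$. Replacing $(f,k)$ by this vector loses
no solutions.
\end{proof}

\section{Proof outline}\label{sec:outline}

\subsection{The case $d\in\{3,4\}$ and the sieve method}
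On the hyperplane $ax_3-bx_4=h$, equation~\eqref{eq:general} reads
\begin{equation}\label{eq:slice}
f(x_1,x_2)-k=G_h(x_3),\qquad G_h(z)=h\,g\Big(z,\frac{az-h}{b}\Big).
\end{equation}
For $h\neq0$, the polynomial $G_h$ has degree $d-1$ and leading coefficient
$hg_{d-1}(b,a)/b^{d-1}$. Following Hooley~\cite{Hooley},
Browning~\cite{Browning} and McGrath~\cite{McGrath}, we sift the solutions of
the congruence $f(x_1,x_2)\equiv k\pmod h$.

We make two changes. First, we keep the congruence only to a square-free
modulus. This costs $B^\epsilon$ on average over $h$, and it removes the prime
powers which limit the saving in~\cite{McGrath}. Secondly, we use sieve weights
of mean zero and bound their Fourier coefficients by Parseval's identity instead
of Deligne's theorem. No variety is then required to be smooth.

\subsection{The case $d\geq5$ and the determinant method}
We apply Heath-Brown's $p$-adic determinant method~\cite{HB} to the threefold
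itself and to its subvarieties. The method lowers the dimension at any point
which stays smooth modulo the chosen primes. For the other points we compare the
auxiliary varieties belonging to different moduli, an idea of
Salberger~\cite{Sal23} which is also used in~\cite{Verzobio}. We organise the
comparison as an average over tuples of primes. It can then be repeated three
times while all degrees stay bounded and the modulus grows only by a factor
$B^\epsilon$. For $5\leq d\leq7$ we gain a little more from powers of the
tangent hyperplane, as Salberger~\cite{Sal15} did for cubic surfaces.

This leaves lines, parabolas and surfaces of low degree. We treat them using the
shape of the equation, and we must allow the threefold to be singular.

\subsection{Some basic facts about curves and surfaces}
A \emph{parabola} is an irreducible affine conic with one point at infinity. A
\emph{cylinder} is an irreducible surface which is a union of parallel lines. If
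a cylinder is defined over $\Q$ and is not a plane, then its direction is unique,
and hence rational. In the following list we count points of $S(B)$, and the
implied constants depend only on $\epsilon$ and the degree.

\begin{enumerate}[label=(F\arabic*)]
\item An algebraic set of dimension at most $1$ has $O(B)$ points. So does an
irreducible surface not defined over $\Q$, as one sees by intersecting it with a
conjugate.
\item An irreducible variety of dimension $r\geq1$ and degree $e$ has
$O(B^{r-1+1/e+\epsilon})$ points (Pila~\cite{Pila}).
\item An irreducible conic other than a parabola has $O(B^\epsilon)$ points.
Indeed, if it has five points then it has equations with integer coefficients
of size $B^{O(1)}$. Completing squares leads to $u^2-Dv^2=N$ with $DN\neq0$, and
\cite[Lemma 3.5]{VW} applies.
\item An irreducible quadric surface whose quadratic part has rank at least $2$
has $O(B^{1+\epsilon})$ points. To see this, choose a linear form $\ell$ with
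bounded integer coefficients on whose kernel the quadratic part has rank $2$.
All but at most two level sets of $\ell$ are conics as in (F3). An irreducible
quadric surface whose quadratic part has rank $1$ is a cylinder.
\item If $P(x,y)$ has a square-free leading form of positive degree, and $u(z)$
is non-constant, then $P(x,y)-u(z)$ is absolutely irreducible. This is because a
general value of $z$ gives a curve with smooth projective closure.
\end{enumerate}

We also use four deeper results.

\begin{prop}[Vermeulen {\cite[Theorem 1.2]{Vermeulen}}]\label{prop:verm}
Let $Y\subset\A^4$ be an irreducible surface of degree $e$, defined over $\Q$,
which is not a cylinder. Then $\#(Y\cap S(B))$ is $O_{e,\epsilon}(B^{1+\epsilon})$
if $e\geq4$, and $O_\epsilon(B^{2/\sqrt3+\epsilon})$ if $e=3$.
\end{prop}

\begin{prop}[Colliot-Th\'el\`ene {\cite[Appendix]{HB}}]\label{prop:ct}
A smooth surface of degree $d$ in $\PP^3$ contains $O_d(1)$ irreducible curves
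of degree at most $d-2$.
\end{prop}

\begin{prop}[Salberger \cite{Sal23}; see {\cite[Lemma 2.3]{Verzobio}}]
\label{prop:sal}
A smooth surface of degree $d\geq4$ in $\PP^3_\Q$ has
$O_{d,\epsilon}(T^{3/\sqrt d+\epsilon}+T^{1+\epsilon})$ rational points of height
at most $T$ outside its lines.
\end{prop}

\begin{prop}[Brownawell and Masser \cite{BM}]\label{prop:bm}
Let $u_1,\dots,u_4$ be rational functions on a smooth projective complex curve
of genus $\gamma$, whose zeros and poles lie in a set of $s$ points. Suppose that
$u_1+\dots+u_4=0$ and that no non-empty proper subsum vanishes. Then the map
$(u_1:\dots:u_4)$ has degree at most $3\max\{0,s+2\gamma-2\}$.
\end{prop}

\section{Notation}

Varieties are taken over $\overline\Q$ unless a field is named. The degree of an
algebraic set is the sum of the degrees of its irreducible components. We write
$\cont(P)$ for the greatest common divisor of the coefficients of $P$, $|\m|$
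for the maximum norm of a vector, and $e(t)=e^{2\pi it}$. We assume that $B$ is
large, and the value of $\epsilon>0$ may change from line to line. Implied
constants may depend on $d$ and $\epsilon$. Any further dependence is announced
where it occurs.

\section{Proof of the theorems in the case $d\geq5$}\label{sec:det}

In this section $d\geq5$, and $X\subset\A^4$ is the zero set of
\begin{equation}\label{eq:F}
F=P_1(x_1,x_2)-P_2(x_3,x_4),
\end{equation}
where $P_1,P_2\in\Z[x,y]$ have square-free leading forms of degree $d$. This
covers Theorems~\ref{theo:main} and~\ref{theo:general}(b). The leading form
$F_d$ is non-singular. Hence $X$ is irreducible, and its projective closure has
finitely many singular points, none of them at infinity.

Put $\tau=\theta_d/3$. We call an irreducible subvariety of $X$ \emph{small} if
it is a point, a curve of degree less than $\tau^{-1}$, or a surface of degree
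less than $\tau^{-2}$.

\subsection{Covering by small subvarieties}

\begin{lemma}\label{lem:det}
Let $\eta>0$, and let $V\subseteq X$ be irreducible, of degree at most $D$, and
not small. To each $\x\in V\cap S(B)$ one can attach a non-zero integer $J_V(\x)$
of size $B^{O_D(1)}$ with the following property. For every square-free
$q\geq B^{\tau+\eta}$ and every class $\xi\in(\Z/q\Z)^4$, the set
\[
\{\x\in V\cap S(B):\ \x\equiv\xi\ (\mathrm{mod}\ q),\ (J_V(\x),q)=1\}
\]
lies in a proper closed subset of $V$ of degree $O_{D,\eta}(1)$.
\end{lemma}

\begin{proof}
Let $r=\dim V$ and $e=\deg V$. Consider the space of polynomials over $\Q$ of
degree at most $e$ which vanish on $V\cap S(B)$. If one of them does not vanish
on $V$, we are done with $J_V=1$. Otherwise they span all the polynomials of
degree at most $e$ vanishing on $V$. These have Jacobian rank $4-r$ at a general
point of $V$, as one sees from the equations of projections of $V$ to
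$\A^{r+1}$. By Cramer's rule the space has a basis with integer coefficients of
size $B^{O_D(1)}$. Choose $4-r$ members of this basis, and a maximal minor $J$ of
their Jacobian matrix which does not vanish on $V$. Put $J_V(\x)=J(\x)$ if this
is non-zero, and $J_V(\x)=1$ otherwise.

The points with $J(\x)=0$ already lie in an acceptable subset. Let $\Sigma$ be
the set of points of $V\cap S(B)$ in the class $\xi$ with $(J(\x),q)=1$, and fix
$\x_0\in\Sigma$. By the implicit function theorem, $r$ of the coordinates of
$\x-\x_0$ are local parameters on $V$ at $\x_0$, and the others are power series
in these with coefficients in $\Z[1/J(\x_0)]$. By Hensel's lemma, the expansions
are valid $p$-adically at every point of $\Sigma$, for each prime $p\mid q$.
Writing $\ord$ for the order of vanishing on $V$ at $\x_0$, we get
\begin{equation}\label{eq:div}
q^{\ord A}\mid A(\x)\qquad(\x\in\Sigma)
\end{equation}
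for every integer polynomial $A$ not vanishing on $V$.

A general linear projection maps $V$ onto a hypersurface of degree $e$ in
$\A^{r+1}$. So the polynomials of degree at most $i$ restrict to a space of
functions on $V$ of dimension at least
\[
H(i)=\binom{i+r+1}{r+1}-\binom{i-e+r+1}{r+1}=\frac{ei^r}{r!}+O_D((i+1)^{r-1}),
\]
where the second binomial coefficient is omitted if $i<e$. Let $t$ be a large
integer and put $s=H(t)$. We may choose $s$ monomials, linearly independent on
$V$, of which at least $H(i)$ have degree at most $i$ for each $i\leq t$. If
$\Delta$ is the determinant of their values at any $s$ points of $\Sigma$, then
\begin{equation}\label{eq:upper}
|\Delta|\leq s!\,B^{(r/(r+1)+o(1))st}.
\end{equation}
In this proof $o(1)$ refers to $t\to\infty$, and is uniform for $e\leq D$.

Let $\Lambda$ be the $\Z$-span of the monomials, and put
$\Lambda_j=\{A\in\Lambda:\ord A\geq j\}$. These sublattices are nested and
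primitive, so $\Lambda$ has a basis containing a basis of each of them.
By~\eqref{eq:div},
\[
q^\nu\mid\Delta,\qquad\text{where }\nu=\sum_{j\geq1}\rank\Lambda_j.
\]
We claim that
\begin{equation}\label{eq:lower}
\nu\geq\Big(\frac r{r+1}+o(1)\Big)\frac{st}\tau.
\end{equation}
Counting Taylor coefficients gives $\rank\Lambda_j\geq s-\binom{j+r-1}{r}$.
Summing over $j\leq e^{1/r}t$ proves~\eqref{eq:lower} whenever $e\geq\tau^{-r}$.
As $V$ is not small, the only case left is $V=X$ with $5\leq d\leq7$.

In that case $\Lambda\otimes\Q$ represents all polynomials of degree at most $t$
modulo $F$. The non-zero linear polynomial
$\ell=\nabla F(\x_0)\cdot(\x-\x_0)$ has $\ord\ell\geq2$. Considering multiples
of $\ell^i$, we find that
\[
\rank\Lambda_j\geq H(t-i)-\binom{j-2i+2}{3}\qquad(0\leq i\leq\min\{t,j/2\}).
\]
Put $\sigma=\sqrt{d/2}<2$. Take $i=0$ for $j\leq\sigma t$, and
$i=\lfloor(j-\sigma t)/(2-\sigma)\rfloor$ for $\sigma t<j\leq2t$. This gives
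\[
\frac{6\nu}{t^4}\geq\int_0^\sigma(d-u^3)\,du
+(d-\sigma^3)\int_\sigma^2\Big(\frac{2-u}{2-\sigma}\Big)^3du+o(1)
=\frac{d(1+\sigma)}2+o(1).
\]
Since $s\sim dt^3/6$ and $(1+\sigma)/2=3/(4\tau)$, the claim follows.

Now fix $t$ large in terms of $D$ and $\eta$. By~\eqref{eq:upper}
and~\eqref{eq:lower} we have $|\Delta|<q^\nu$ for large $B$, so every such
determinant is zero. Hence some non-zero $A\in\Lambda$ vanishes on $\Sigma$. It
has degree at most $t$ and does not vanish on $V$.
\end{proof}

\begin{prop}\label{prop:cover}
The set $X\cap S(B)$ is covered by $O(B^{\theta_d+\epsilon})$ small subvarieties.
\end{prop}

\begin{proof}
Fix $\eta>0$, on which implied constants may depend, and put
$n=\lceil\tau/\eta\rceil+1$. Let $\cP$ be a set of $\lceil\log B\rceil$ primes in
$(B^\eta,2B^\eta]$. For $0\leq j\leq3$, $\p\in\cP^{n+j}$ and $\x\in X\cap S(B)$,
we shall construct a family $\cV_j(\p,\x)$ of $O(1)$ irreducible subvarieties of
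$X$, of degree $O(1)$, such that:
\begin{enumerate}[label=(\roman*)]
\item each member is small or has dimension at most $3-j$;
\item the family depends only on $\p$ and on the reductions of $\x$ modulo the
entries of $\p$;
\item for every $\x$, the proportion of $\p\in\cP^{n+j}$ for which some member
of $\cV_j(\p,\x)$ contains $\x$ is $\gg1$.
\end{enumerate}

Start with $\cV_0=\{X\}$, and suppose that $\cV_j$ has been constructed for some
$j\leq2$. Given $\p\in\cP^{n+j}$ and $p'\in\cP$, let $\p^{(i)}$ be the result of
replacing the $i$th entry of $\p$ by $p'$. Let $\cV_{j+1}((\p,p'),\x)$ consist of:
\begin{enumerate}[label=(\Alph*)]
\item the small members of $\cV_j(\p,\x)$;
\item if $q=p_1\cdots p_n$ is square-free, the components of the closed sets
which Lemma~\ref{lem:det} assigns to the other members of $\cV_j(\p,\x)$ and the
class of $\x$ modulo $q$;
\item the components of $V\cap V'$, whenever $i\leq n$ and
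$V\in\cV_j(\p,\x)$, $V'\in\cV_j(\p^{(i)},\x)$ are distinct and not small.
\end{enumerate}
Properties (i) and (ii) are immediate, and B\'ezout's theorem bounds the number
and degrees of the members.

To check (iii), fix $\x$. Let $T$ be the set of $\p\in\cP^{n+j}$ with distinct
entries for which some $V(\p)\in\cV_j(\p,\x)$ contains $\x$, and fix one such
$V(\p)$ for each $\p\in T$. The set $T$ has density $\gg1$. For $i\leq n$, put
\[
T_i=\{\p\in T:\ V(\p)\text{ is not small and }p_i\mid J_{V(\p)}(\x)\}.
\]
If $\p\in T$ lies in no $T_i$, then (A) or (B) covers $\x$ for every $p'$. So we
may assume that some $T_i$ has density $\delta\gg1$. By the Cauchy--Schwarz
inequality, the pairs $(\p,p')$ with $\p,\p^{(i)}\in T_i$ have density at least
$\delta^2$. If such a pair has $V(\p)=V(\p^{(i)})$, then $p'$ divides
$J_{V(\p)}(\x)$. This integer is non-zero and of size $B^{O(1)}$, so there are
only $O(1)$ such $p'$ for each $\p$. Thus $V(\p)\neq V(\p^{(i)})$ for a set of
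pairs of density at least $\delta^2-O(1/\log B)$, and for these pairs (C) covers
$\x$. This proves (iii).

The members of the families $\cV_3(\p,\x)$ are small, and together they cover
$X\cap S(B)$. The polynomial $F/\cont(F)$ has at most $dp^3$ zeros modulo any
prime $p$. By (ii), the number of distinct families is therefore
\[
\ll(\log B)^{n+3}B^{3\eta(n+3)}\ll B^{3\tau+16\eta}.
\]
We finish by taking $\eta=\epsilon/16$.
\end{proof}

\subsection{Lines and parabolas}
We call $X$ a \emph{cone} if $F(\mathbf c+\x)=F_d(\x)$ for some point $\mathbf c$.

\begin{lemma}\label{lem:curves}
If $X$ is not a cone, then the union of the lines in $X$ is not Zariski dense in
$X$. If $d\geq9$, then the union of the parabolas in $X$ is not Zariski dense in
$X$.
\end{lemma}

\begin{proof}
Suppose that $X$ is dominated by an irreducible family of curves
$\x(t)=\sum_{i=0}^e\mathbf c_it^i$, where $e\in\{1,2\}$ and
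$\mathbf c_1,\dots,\mathbf c_e$ are linearly independent. After shrinking the
family, every member contains the same singular points of $X$. Through a general
member we can choose a holomorphic subfamily $\x(t;u,v)$ whose differential has
generic rank $3$.

The signed $3\times3$ minors of $(\partial_t\x,\partial_u\x,\partial_v\x)$ form a
non-zero vector $\mathbf w(t)$ of polynomials of degree at most $3e-1$. This
vector is proportional over $\mathbb C(t)$ to $\nabla F(\x(t))$, which has degree
$e(d-1)$ because $\nabla F_d(\mathbf c_e)\neq0$. Let $\mu(t)$ and $\mu_1(t)$ be
the greatest common divisors of the entries of $\nabla F(\x(t))$ and of
$\mathbf w(t)$ respectively. Then
\begin{equation}\label{eq:gcd}
\deg\mu\geq e(d-4)+1+\deg\mu_1>0.
\end{equation}
The roots of $\mu$ correspond to the singular points of $X$ on the curve. So all
the members pass through a common singular point. If $e=1$, it follows that $X$
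is a cone.

Now let $e=2$. The members contain at most two singular points, since three would
confine them to a fixed plane. Reparametrise so that these points occur at $t=0$
and, if there are two, at $t=1$. Then $\partial_u\x$ and $\partial_v\x$ vanish
at $t=0$. Hence $t^2\mid\mu_1$, and~\eqref{eq:gcd} gives $\deg\mu\geq2d-5$. We
shall show that
\begin{equation}\label{eq:gcd2}
\deg\mu\leq3(d-1)/2,
\end{equation}
which is a contradiction for $d\geq9$.

Let $\mathbf y(t)=(x_1(t),x_2(t))$. By the symmetry of~\eqref{eq:F}, we may
assume that $\mathbf y'(0)\neq0$ if there is one singular point, and that
$\mathbf y(0)\neq\mathbf y(1)$ if there are two. The curves $\mathbf y(t)$
dominate $\A^2$. Let $R$ be a general linear combination of the two partial
derivatives of $P_1$. Then $\mu(t)$ divides $R(\mathbf y(t))$. The partial
derivatives are coprime, so we can arrange that $R$ vanishes identically on none
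of finitely many given lines.

Suppose that the general curve $\mathbf y(t)$ lies on a line. As this line
moves, there is only one singular point. Since $\mathbf y'(0)\neq0$, we get
$\deg\mu\leq\ord_{t=0}R(\mathbf y(t))\leq d-1$.

Otherwise $\mathbf y$ is an isomorphism onto a plane parabola $C$, and $\deg\mu$
is at most the sum of the intersection numbers of $C$ with $R=0$ at the one or
two marked points. For general $C$, Noether's formula expresses this sum as the
sum of the multiplicities of $R=0$ at those base points of the family which are
equal or infinitely near to a marked point.

There are at most three such base points. Indeed, four would confine $C$ to a
pencil of conics with no base point at infinity, and such a pencil contains at
most two parabolas. B\'ezout's theorem, applied to a fixed chord or a fixed
tangent line, shows that the multiplicities at the two marked points add up to at
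most $d-1$, as do those at a marked point and a base point in its first
neighbourhood. Multiplicities do not increase along a chain of infinitely near
points, so a third base point contributes at most $(d-1)/2$. This
proves~\eqref{eq:gcd2}.
\end{proof}

\begin{prop}\label{prop:reduce}
The threefold $X$ contains $O(1)$ irreducible surfaces of degree at most $d-2$.
If $X$ is not a cone, then all but $O(B^{\theta_d+\epsilon})$ points of
$X\cap S(B)$ lie on $O(1)$ irreducible surfaces in $X$ of degree $O(1)$, each of
which is defined over $\Q$ and is either a cylinder or a cubic surface.
\end{prop}

\begin{proof}
A general hyperplane cuts the projective closure of $X$ in a smooth surface. It
cuts any finite collection of distinct irreducible surfaces in distinct
irreducible curves of the same degrees. So the first assertion follows from
Proposition~\ref{prop:ct}.

Now apply Proposition~\ref{prop:cover}. We have $\tau\geq1/2$ for $d\leq8$, and
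$\tau=\max\{1/3,d^{-1/3}\}$ for $d\geq8$. Thus small surfaces have degree at most
$d-2$, and there are $O(1)$ of them. Small curves are lines or conics, and conics
occur only if $d\geq9$. By (F3), the points and the non-parabolic conics in the
covering contribute $O(B^{\theta_d+\epsilon})$.

Let $Z$ be the closure of the union of the lines in $X$ and, if $d\geq9$, the
parabolas in $X$. By Lemma~\ref{lem:curves}, $\dim Z\leq2$. Also $\deg Z=O(1)$,
because the union is a fibre of a single constructible set over the space of
polynomials $F$ of degree $d$. We are left with the small surfaces and the
components of $Z$. By (F1), (F4) and Proposition~\ref{prop:verm}, those which are
not of the kind described contribute $O(B^{1+\epsilon})$.
\end{proof}

\subsection{Proof of Theorem~\ref{theo:general}(b)}

\begin{lemma}\label{lem:planes}
Under conditions \textup{(1)--(3)}, the hypersurface~\eqref{eq:general} contains
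no plane defined over $\Q$.
\end{lemma}

\begin{proof}
Let $\Pi$ be such a plane, and put $h=ax_3-bx_4$. By~\eqref{eq:slice} and (F5),
$h$ is not a non-zero constant on $\Pi$. If $h$ vanishes on $\Pi$, then $\Pi$
projects onto a rational line in the curve $f=k$, contrary to (1). So $h$ is
non-constant, and $\Pi\cap\{h=0\}$ is a rational line. By (1), the coordinates
$x_1,x_2$ are constant on this line, so $(0,0,b,a)$ is parallel to $\Pi$. This
forces $G_h$ to be a constant polynomial for every $h$, which is false.
\end{proof}

Let $X$ be the hypersurface~\eqref{eq:general}. In the rest of this subsection,
implied constants may depend on $f,g,a,b$.

Suppose first that $X$ is a cone. Its vertex $\mathbf c$ is the unique critical
point of $F$, so it is rational and does not depend on $k$. By
Lemma~\ref{lem:planes}, none of the $O(1)$ lines on the projective surface
$F_d=0$ is defined over $\Q$. Each of them therefore has at most one rational
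point. A rational point of height $T\ll B$ on this surface accounts for $O(B/T)$
points $\x\neq\mathbf c$ of $X\cap S(B)$. Proposition~\ref{prop:sal} and dyadic
summation give the total $O(B^{3/\sqrt d+\epsilon}+B^{1+\epsilon})$, which is
acceptable.

If $X$ is not a cone, then by Propositions~\ref{prop:reduce} and~\ref{prop:verm}
it remains to treat a cylinder $Y\subset X$ defined over $\Q$, of degree
$e=O(1)$. By Lemma~\ref{lem:planes}, $e\geq2$. If $e\geq d-1$ then (F2) suffices,
since $1+1/(d-1)\leq\max\{\theta_d,2/\sqrt3\}$.

Suppose that $e\leq d-2$. By the Lefschetz theorem, every surface on a smooth
hypersurface of degree $d$ in $\PP^4$ has degree divisible by $d$. So $X$ is
singular, which leaves finitely many values of $k$. By
Proposition~\ref{prop:reduce}, $Y$ then belongs to a finite set depending only on
$f,g,a,b$. Let $\mathbf v$ be its direction. The coefficient of $t^{d-1}$ in
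$F(\x+t\mathbf v)$ defines a hyperplane, with normal vector
$\nabla F_d(\mathbf v)$, which contains $Y$. Plane sections of the smooth surface
$F_d=0$ are reduced, so the equation of $Y$ in this hyperplane has a square-free
leading form. Thus $Y$ is a cylinder over a fixed plane curve with $e$ distinct
points at infinity. This curve has $O(B^\epsilon)$ integer points of size $O(B)$,
by (F3) if $e=2$ and by Siegel's theorem if $e\geq3$. Hence $Y$ contributes
$O(B^{1+\epsilon})$, and Theorem~\ref{theo:general}(b) is proved.

\subsection{Proof of Theorem~\ref{theo:main} for $d\geq5$}
Now let $X$ be the hypersurface~\eqref{eq:energy}, with $f=\sum a_ix^i$ and
$k\neq0$ as in Lemma~\ref{lem:height}. In the integer variables
$z_i=da_dx_i+a_{d-1}$, its equation is
\begin{equation}\label{eq:normal}
\sum_{i=1}^4\omega_i\phi(z_i)=\kappa,\qquad
(\omega_1,\dots,\omega_4)=(1,1,-1,-1),\qquad\kappa=d^da_d^{d-1}k,
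\end{equation}
where $\phi\in\Z[z]$ is monic of degree $d$, has no term in $z^{d-1}$, and
satisfies $\phi(0)=0$. If $X$ were a cone, the terms of degree $d-1$ would force
its vertex to be $\mathbf z=0$. As $\kappa\neq0$, this point is not on $X$. So
Proposition~\ref{prop:reduce} applies.

\begin{lemma}\label{lem:cyl}
A cylinder $Y\subset X$ defined over $\Q$ contains $O(B^{1+\epsilon})$ points of
$S(B)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:planes}, $Y$ is not a plane. Let $\mathbf v\in\Q^4$ be its
direction and let $I=\{i:v_i\neq0\}$. For $i\in I$, put
$\lambda_i=\omega_iv_i^d$ and $y_i=z_i/v_i$. Substitute
$\mathbf z+t\mathbf v$ in~\eqref{eq:normal} and compare the coefficients of
$t^d$, $t^{d-1}$ and $t^{d-2}$. On $Y$ we obtain
\begin{equation}\label{eq:three}
\sum_{i\in I}\lambda_i=0,\qquad\sum_{i\in I}\lambda_iy_i=0,\qquad
\sum_{i\in I}\lambda_iy_i^2=c
\end{equation}
for some constant $c$. In particular $|I|\geq2$. The vector $(1,\dots,1)$ is
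isotropic for the non-degenerate form $\sum\lambda_iy_i^2$, and the second
equation defines its orthogonal complement. On this complement the form has rank
$|I|-2$.

If $|I|=4$, then $Y$ is the quadric surface~\eqref{eq:three}, and (F4) applies.
If $|I|=3$, then~\eqref{eq:three} confines $(z_i)_{i\in I}$ to at most two lines,
which would make $Y$ a plane.

Finally, let $I=\{i,j\}$ and let $l,m$ be the other two indices. As $\mathbf v$
is rational, we have $v_j=\delta v_i$ with $\delta=\pm1$, and then
$z_j=\delta z_i$ on $Y$. The polynomial $\omega_i\phi(z)+\omega_j\phi(\delta z)$
must be constant, and so it is zero. Since $\omega_i\omega_j=\omega_l\omega_m$,
equation~\eqref{eq:normal} reduces on $Y$ to
\[
\phi(z_l)-\phi(\delta z_m)=\omega_l\kappa.
\]
Thus $z_l-\delta z_m$ divides $\kappa$, which is non-zero and of size $B^{O(1)}$.
Each divisor gives at most $d-1$ pairs $(z_l,z_m)$, and there are at most $B$
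pairs $(z_i,z_j)$.
\end{proof}

\begin{lemma}\label{lem:cubic}
Let $d\geq13$, and let $Y\subset X$ be an irreducible cubic surface, defined over
$\Q$, which is not a cylinder. Then $Y$ contains $O(B^{1+\epsilon})$ points of
$S(B)$.
\end{lemma}

\begin{proof}
Let $L$ be a component of the curve at infinity of $Y$. It lies on the surface
$\sum\omega_iz_i^d=0$, and has degree $e\leq3$ and geometric genus at most $1$.
No coordinate vanishes on $L$, because plane Fermat curves are irreducible. The
functions $\omega_i(z_i/z_1)^d$ define a map of degree $de>12e$, and have at most
$4e$ zeros and poles altogether. By Proposition~\ref{prop:bm}, a subsum of two
terms vanishes. Hence $L$ is a line $h_1=h_2=0$, where
\[
h_1=z_i-\zeta z_j,\qquad h_2=z_l-\xi z_m,\qquad\{i,j,l,m\}=\{1,2,3,4\},
\]
and $\zeta,\xi$ are roots of unity. For fixed $h_1$ and $h_2$,
equation~\eqref{eq:normal} takes the form
\begin{equation}\label{eq:lead}
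\alpha h_1z_j^{d-1}+\beta h_2z_m^{d-1}+(\text{terms of lower degree in }z_j,z_m)=0,
\end{equation}
with constants $\alpha\beta\neq0$.

We claim that $Y$ contains finitely many lines. If not, a one-parameter family of
lines is dense in $Y$. As $Y$ is not a cylinder, their directions fill a dense
subset of one of the lines $L$. On a member of the family with direction
$(z_j:z_m)=(1:s)$, the functions $h_1,h_2$ are constant, and~\eqref{eq:lead}
gives $\alpha h_1+\beta h_2s^{d-1}=0$. We have $h_2\neq0$ on a general member,
since otherwise $Y$ would be the plane $h_1=h_2=0$. For general $\lambda$, the
hyperplane $h_1=\lambda h_2$ therefore contains $d-1$ lines of the family, but
does not contain $Y$. This contradicts $\deg Y=3$ and proves the claim.

A cubic surface spanning $\PP^4$ has minimal degree, and so is ruled by del
Pezzo's classification. Hence $Y$ lies in a hyperplane, and it contains at most
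$27$ lines. Its curve at infinity, counted with multiplicity, has odd degree and
is invariant under complex conjugation. We may therefore choose $L$ to be real,
which means that $\zeta,\xi\in\{\pm1\}$. The hyperplane containing $Y$ passes
through $L$, so it has an equation $\alpha'h_1+\beta'h_2=\gamma$.

Suppose that $\beta'=0$. Then $Y$ is a component of a surface
$u(z_j)+\omega_l\phi(z_l)+\omega_m\phi(z_m)=\kappa$. If $u$ is constant then $Y$
is a cylinder, and otherwise $Y$ has degree $d$ by (F5). So $\beta'\neq0$, and
likewise $\alpha'\neq0$.

The function $h_1$ takes $O(B)$ values on $S(B)$. Each value determines $h_2$,
and so determines a plane through $L$, which meets $Y$ in an affine curve of
degree at most $2$. With $O(1)$ exceptions, this curve contains no line and
$h_1h_2\neq0$. The leading form in~\eqref{eq:lead} is then square-free, so the
curve is not a parabola, and it has $O(B^\epsilon)$ points by (F3). The
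exceptional values contribute $O(B)$.
\end{proof}

For $d\leq12$ we have $2/\sqrt3<\theta_d$, so cubic surfaces other than cylinders
are covered by Proposition~\ref{prop:verm}. Theorem~\ref{theo:main} for $d\geq5$
now follows from Proposition~\ref{prop:reduce} and Lemmas~\ref{lem:cyl}
and~\ref{lem:cubic}.

\section{Proof of the theorems in the remaining cases}\label{sec:sieve}

The rest of the paper proves the following statement, for every $d\geq3$.

\begin{prop}\label{prop:sieve}
Assume the hypotheses of Theorem~\ref{theo:general}\textup{(a)}, and suppose that
$k$ and the coefficients of $f$ and $g$ have absolute value at most $B^A$. Then
$M_{f,g}(B;k)\ll_{d,a,b,A,\epsilon}B^{11/6+\epsilon}$.
\end{prop}

This implies Theorem~\ref{theo:general}(a), since there are no solutions unless
$k\ll_{f,g,a,b}B^d$. By Section~\ref{sec:deduce}, it also implies
Theorem~\ref{theo:main} for $d\in\{3,4\}$. From now on, implied constants may
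depend on $a$, $b$ and $A$. We begin with the local information used by the
sieve.

\begin{lemma}\label{lem:local}
Let $p\equiv1\pmod{d-1}$ be a prime, large in terms of $d$. Let $P\in\F_p[x,y]$
have degree $d$, and let $G\in\F_p[z]$ have degree $d-1$. Then
$P(\x)\notin G(\F_p)$ for at least $p^2/d!$ points $\x\in\F_p^2$.
\end{lemma}

\begin{proof}
Split $\F_p^2$ into parallel lines, in a direction where the leading form of $P$
does not vanish. On each line $P$ restricts to a polynomial $u(t)$ of degree $d$.
Let $u_0$ and $G_0$ be the leading coefficients of $u$ and $G$, and put
$\alpha=G_0/u_0$. Embed $\F_p(t)$ in $\F_p((\pi))$ by $t=\alpha\pi^{-(d-1)}$.
Then
\[
\pi^{d(d-1)}\big(G(\pi^{-d}Z)-u(t)\big)\equiv G_0(Z^{d-1}-\alpha^{d-1})\pmod\pi.
\]
By Hensel's lemma, $G(z)-u(t)$ has $d-1$ distinct roots in $\F_p((\pi))$, each of
valuation $-d$. So its splitting field over $\F_p(t)$ has constant field $\F_p$.
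The value group of $\F_p(t)$ is $(d-1)\Z$ and $(d,d-1)=1$, so the polynomial is
also irreducible.

Its Galois group acts transitively on $d-1\geq2$ roots, and hence contains an
element with no fixed point. The genus of the splitting field is $O_d(1)$. By the
Chebotarev density theorem for function fields, at least
$p/(d-1)!-O_d(p^{1/2})$ values $t\in\F_p$ satisfy $u(t)\notin G(\F_p)$. We finish
by summing over the lines.
\end{proof}

Put $P=f-k$, and from now on write $\x=(x_1,x_2)$. Let $\mathcal S_h$ be the set
of $\x$ which extend to a solution of~\eqref{eq:general} in $S(B)$ with
$ax_3-bx_4=h$. If $h\neq0$, there are at most $d-1$ extensions,
by~\eqref{eq:slice}. A line with irrational direction has at most one integer
point, so (F2) gives $\#\mathcal S_0\ll B^{1/2+\epsilon}$. Therefore
\begin{equation}\label{eq:sumh}
M_{f,g}(B;k)\ll B^{3/2+\epsilon}+\sum_{0<|h|\ll B}\#\mathcal S_h.
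\end{equation}

Fix $h\neq0$, and let $q=q(h)$ be the product of the primes which divide $h$ but
not $\cont(f_d)$. Then $q\mid P(\x)$ for all $\x\in\mathcal S_h$. Put $Q=B^{1/6}$
and
\[
\cP_h=\{p\in(Q,2Q]\text{ prime}:\ p\equiv1\ (\mathrm{mod}\ d-1),\
p\nmid hb\,g_{d-1}(b,a)\cont(f_d)\}.
\]
The last condition excludes $O(1)$ primes, so $\#\cP_h\gg Q/\log Q$. For
$p\in\cP_h$, define
\[
\Omega_p=\{\x\in\F_p^2:P(\x)\in G_h(\F_p)\},\qquad
w_p=1_{\Omega_p}-\frac{\#\Omega_p}{p^2}.
\]
Then $w_p$ has mean zero and $|w_p|\leq1$. By Lemma~\ref{lem:local}, we have
$w_p(\x)\geq1/d!$ for $\x\in\mathcal S_h$.

Fix a Schwartz function $W\geq0$ on $\mathbb R^2$, with $W\geq1$ on $[0,1]^2$ and
with $\widehat W$ supported in $[-1,1]^2$. Expanding the square of
$\sum_pw_p(\x)$ gives
\begin{equation}\label{eq:square}
\#\mathcal S_h\ll\frac1{(\#\cP_h)^2}\sum_{p,p'\in\cP_h}|T(p,p')|,\qquad
T(p,p')=\sum_{\substack{\x\in\Z^2\\q\mid P(\x)}}W(\x/B)w_p(\x)w_{p'}(\x).
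\end{equation}
The congruence $q\mid P(\x)$ has $O(q^{1+\epsilon})$ solutions modulo $q$, and
$q\ll B$. Hence
\begin{equation}\label{eq:diag}
T(p,p)\ll B^{2+\epsilon}/q.
\end{equation}

For $p\neq p'$, put $r=pp'$, which is coprime to $q$, and define
\[
\Phi(q;\m)=\sum_{\substack{\x\ (\mathrm{mod}\ q)\\q\mid P(\x)}}
e\Big(\frac{\m\cdot\x}q\Big),\qquad
c(\m)=\frac1{r^2}\sum_{\x\ (\mathrm{mod}\ r)}w_p(\x)w_{p'}(\x)
e\Big(\frac{\m\cdot\x}r\Big).
\]
Poisson summation and the Chinese remainder theorem give
\[
T(p,p')=\frac{B^2}{q^2}\sum_{\m\in\Z^2}\widehat W\Big(\frac{B\m}{qr}\Big)
\Phi(q;\bar r\m)\,c(\bar q\m),
\]
where $r\bar r+q\bar q=1$. We have $c(0)=0$, because $w_p$ has mean zero.
Parseval's identity gives $\sum_{\m\ (\mathrm{mod}\ r)}|c(\m)|^2\leq1$. Only
vectors with $|\m|\leq qr/B\ll r$ occur, so each class modulo $r$ appears $O(1)$
times. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:off}
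T(p,p')\ll\frac{B^2}{q^2}
\Big(\sum_{0<|\m|\leq4qQ^2/B}|\Phi(q;\bar r\m)|^2\Big)^{1/2}.
\end{equation}

\section{Estimation of exponential sums}

The next lemma plays the role of \cite[Lemmas 7.1 and 7.2]{McGrath}, without the
assumption that $f_d$ is square-free.

\begin{lemma}\label{lem:exp}
For each $\m\in\Z^2$ with $0<|\m|\leq B$, there is a non-zero integer
$\Delta(\m)$ of size $B^{O(1)}$ such that
\[
|\Phi(q;\lambda\m)|^2\ll q^{1+\epsilon}(q,\Delta(\m))
\]
whenever $\lambda\in\Z$ and $q$ is square-free and coprime to
$\lambda\cont(f_d)$.
\end{lemma}

\begin{proof}
Write
\[
P(m_1s-m_2t,\ m_2s+m_1t)=\sum_jA_j(s)t^j.
\]
The curve $P=0$ contains no line with direction $(-m_2,m_1)$, so the polynomials
$A_j\in\Z[s]$ have no common complex root. The ideal which they generate in
$\Z[s]$ therefore contains a non-zero integer $R$ of size $B^{O(1)}$. Indeed, if
no $A_j$ is a non-zero constant, we may take the resultant of one non-zero $A_j$
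and a suitable combination of the others with bounded integer coefficients. Put
$\Delta(\m)=(m_1^2+m_2^2)R$.

By the Chinese remainder theorem, it is enough to show that
$|\Phi(p;\lambda\m)|^2\ll_dp\,(p,\Delta(\m))$ for primes
$p\nmid\lambda\cont(f_d)$. If $p\leq d$ or $p\mid\Delta(\m)$, the trivial bound
$|\Phi|\leq dp$ suffices. Otherwise the substitution above is invertible modulo
$p$, and the $A_j$ have no common root in $\overline\F_p$. Hence
$\m\cdot\x=(m_1^2+m_2^2)s$ is non-constant on every component of $P=0$ over
$\overline\F_p$. Its poles there have order at most $d<p$, so on no component is
it of the form $v^p-v$. Under this condition the Weil--Bombieri
bound~\cite[Theorem 6]{Bombieri} gives $\Phi(p;\lambda\m)\ll_dp^{1/2}$.
\end{proof}

\section{Final estimates}

By~\eqref{eq:square}, \eqref{eq:diag}, \eqref{eq:off} and Lemma~\ref{lem:exp},
\begin{equation}\label{eq:Sh}
\#\mathcal S_h\ll\frac{B^{2+\epsilon}}{qQ}+\frac{B^{2+\epsilon}}{q^{3/2}}
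\Big(\sum_{0<|\m|\leq4qQ^2/B}(q,\Delta(\m))\Big)^{1/2}.
\end{equation}
The right-hand side depends on $h$ only through $q$. Every prime factor of $h$
divides $q\cont(f_d)$, which has size $B^{O(1)}$. By Rankin's trick, the number
of $h\ll B$ giving any one value of $q$ is
\[
\ll B^\epsilon\prod_{p\mid q\cont(f_d)}(1-p^{-\epsilon})^{-1}\ll B^{2\epsilon}.
\]
So it is enough to sum~\eqref{eq:Sh} over $q\ll B$.

The first term contributes $O(B^{2+\epsilon}/Q)$. For the second, restrict to a
range $U\leq q<2U$ with $U\ll B$, and put $N=8UQ^2/B$. There are $O(N^2)$ vectors
with $0<|\m|\leq N$, and for each of them
$\sum_{q<2U}(q,\Delta(\m))\ll UB^\epsilon$ by the divisor bound. By the
Cauchy--Schwarz inequality, this range contributes
\[
\ll\frac{B^{2+\epsilon}}{U^{3/2}}\,U^{1/2}(N^2U)^{1/2}
\ll B^{1+\epsilon}Q^2U^{1/2}\ll B^{3/2+\epsilon}Q^2.
\]
Summing over dyadic $U$ and returning to~\eqref{eq:sumh}, we obtain
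\[
M_{f,g}(B;k)\ll B^\epsilon\Big(\frac{B^2}Q+B^{3/2}Q^2\Big)\ll B^{11/6+\epsilon}.
\]
This proves Proposition~\ref{prop:sieve}, and completes the proofs of
Theorems~\ref{theo:main} and~\ref{theo:general}.

\end{document}
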